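\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\step}[2]{\par\vspace{3mm}\noindent\textbf{Step #1:} \textsl{#2}\par}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[A short proof of injectivity almost everywhere]
{A short proof that weak limits of Sobolev homeomorphisms are injective almost everywhere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{limits of Sobolev homeomorphisms, injectivity almost everywhere, Brouwer fixed point theorem}
\subjclass[2020]{46E35}

\begin{abstract}
Bouchala, Hencl and Zhu proved that a weak $W^{1,p}$ limit of homeomorphisms in $\R^n$ is injective a.e.\ if its Jacobian is positive a.e., where $p\geq1$ for $n=2,3$ and $p>\lfloor n/2\rfloor$ for $n\geq4$.

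We give a short proof which treats all these cases together. Brouwer's fixed point theorem yields an inequality for pairs of continuous mappings with disjoint images. The inequality is stable under weak convergence, and it fails for the blow-ups of the limit at two typical points with the same image.
\end{abstract}

\maketitle

\section{Introduction}

In Nonlinear Elasticity a deformation of a body $\Omega\subseteq\R^n$ is modelled by a Sobolev mapping $f\colon\Omega\to\R^n$, and two pieces of the body should not be sent to the same place. Homeomorphisms meet this requirement, but the direct method of the Calculus of Variations leads to their weak limits. One therefore needs to know how much injectivity survives in the limit.

The classical results on invertibility are due to Ball \cite{B} and to Ciarlet and Ne\v{c}as \cite{CN}. For $p>n-1$, the (INV) condition of M\"uller and Spector \cite{MS} passes to weak limits in $W^{1,p}$, and together with $J_f>0$ a.e.\ it gives injectivity outside a null set. For $n\geq3$ and $p\leq n-1$ the limits can be much wilder, as the examples in \cite{CD} and \cite{BHM} show. Nevertheless, Bouchala, Hencl and Zhu \cite[Theorem~1.1]{BHZ} obtained injectivity a.e.\ far below this exponent. Our aim is to give a simpler proof of their theorem, in the following form.

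\begin{theorem}\label{main}
Let $\Omega\subseteq\R^n$ be open, where either $n\in\{2,3\}$ and $p\geq1$, or $n\geq4$ and $p>\lfloor\frac n2\rfloor$. Suppose that $f$ is the weak limit in $W^{1,p}(\Omega,\R^n)$ of a sequence of homeomorphisms $f_k\colon\Omega\to f_k(\Omega)$. Then there is a null set $N\subseteq\Omega$ such that $f$ is injective on $\{J_f\neq0\}\setminus N$.

In particular, if $J_f>0$ a.e., then $f$ is injective outside a set of measure zero.
\end{theorem}

The last sentence is the result of \cite{BHZ}. The proof there first constructs two disjoint sets of positive measure with the same image, using Lusin's theorem and the Lusin $(N)$ condition, and refines them several times. For $n=3$ it then finds two unlinked curves, lying mostly in these sets, whose images under $f_k$ are linked. This contradicts the topological invariance of the linking number. The case $p=1$ needs a further argument, the case $n=2$ is deduced from the work of De Philippis and Pratelli \cite{DPP} on the (INV) condition, and for $n\geq4$ the curves are replaced by surfaces. Campbell, Dole\v{z}alov\'a and Hencl \cite[Theorem~3.1]{CDH} adapted the same proof to mappings with cavities and localized it to $\{J_f>0\}$. We know of no other proof in this range of exponents.

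Our proof rests on a single inequality. Let $[g]$ be the supremum of $|g|$ over a translate of the $\lfloor\frac n2\rfloor$-dimensional skeleton of a fixed finite grid, averaged over the translations. We show that
\begin{equation}\label{key}
[u-\id]+[v-\id]\geq\tfrac12
\end{equation}
whenever $u$ and $v$ are continuous and have disjoint images (Lemma~\ref{disjoint}), and that $[\,\cdot\,]$ is continuous along weakly convergent sequences (Lemma~\ref{weak}). If $f(a)=f(b)$, we apply \eqref{key} to the rescalings of $f_k$ around $a$ and $b$ at scale $r$. Letting $k\to\infty$ and then $r\to0$ gives $0\geq\frac12$. The exceptional set is fixed in advance, so no sets with a common image have to be constructed. We use neither the degree nor the linking number, and neither of the conditions $(N)$ and (INV). All dimensions are handled at once, and $p=1$ costs one sentence.

The underlying picture, two linked spheres on which the mappings are uniformly controlled, is that of \cite{BHZ}. It goes back to the work on the sign of the Jacobian by Hencl and Mal\'y \cite{HM} and by Hencl and Onninen \cite{HO}. In particular, the difference of two mappings on a solid torus, which appears in Lemma~\ref{disjoint}, is what defines the linking number in \cite{HM}. The contradiction is already phrased as an intersection with a spanning surface in \cite{CDH}. We use the blow-up in the form given by Goldstein and Haj\l asz \cite[Section~2.2]{GH}. Lemma~\ref{weak} is an averaged version of a familiar slicing argument (compare \cite[Lemma~2.9]{MS}), and for $p=1$ it relies on uniform integrability, as \cite{BHZ} does. What we add is the reduction to \eqref{key}, and the parametrization \eqref{alphabeta}, which turns \eqref{key} into a fixed point problem.

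\section{Preliminaries}

For a vector or a matrix, $|\cdot|$ always denotes the \emph{maximum norm}, that is, the largest absolute value of an entry. We write $\id$ for the identity mapping, $J_f=\det Df$ and $t^+=\max\{t,0\}$. Constants denoted by $C$ depend only on $n$ and $p$.

Put $d:=\lfloor\frac n2\rfloor$. Then $d+1\geq n-d$, and the assumption on $p$ in Theorem~\ref{main} says that
\begin{equation}\label{exponent}
p>d\qquad\text{or}\qquad p=d=1.
\end{equation}
We use the convergence of $f_k$ only on bounded subsets of $\Omega$, where $p=\infty$ can be replaced by $p=n$. Hence we assume throughout that $p$ is finite and satisfies \eqref{exponent}.

We need two classical facts about Sobolev mappings. The first one combines the Lebesgue differentiation theorem with the $L^p$ differentiability theorem of Calder\'on and Zygmund, see \cite[Theorem~12]{CZ} or \cite[Theorem~6.2]{EG}.

\begin{lemma}\label{diff}
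If $f\in W^{1,p}_{\rm loc}(\Omega,\R^n)$, then almost every $a\in\Omega$ satisfies
\begin{equation}\label{good}
\lim_{r\to0}\frac1{r^n}\int_{\{|x-a|<r\}}
\Bigl(\frac{|f(x)-f(a)-Df(a)(x-a)|^p}{r^p}+|Df(x)-Df(a)|^p\Bigr)\dd x=0.
\end{equation}
\end{lemma}

The second one is Morrey's inequality if $p>d$ (see \cite[Section~4.5]{EG}), and the fundamental theorem of calculus if $p=d=1$.

\begin{lemma}\label{morrey}
If $I$ is a $d$-dimensional cube of side $\delta$ and $w\in W^{1,p}(I,\R^n)$, then
$$
\|w\|_{L^\infty(I)}\leq\delta^{-d}\|w\|_{L^1(I)}+C\delta^{1-d/p}\|Dw\|_{L^p(I)}.
$$
\end{lemma}

From topology we use the Tietze extension theorem and Brouwer's theorem. The latter implies that every bounded continuous mapping $\R^n\to\R^n$ has a fixed point.

\subsection{The skeleton and its seminorm}

Let $Q:=(-5,5)^n$, $H:=(0,1)^n$ and
$$
\Sigma:=\bigl\{z\in[-4,4]^n:\text{at least $n-d$ coordinates of $z$ are integers}\bigr\}.
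$$
The set $\Sigma$ is a finite union of $d$-dimensional cubes with edges parallel to the axes, and we equip it with the measure $\mathcal H^d$. For a mapping $g$ on $Q$ and $h\in H$ we write $g^h(z):=g(z+h)$, $z\in[-4,4]^n$.

\begin{definition}
For a Borel mapping $g\colon Q\to\R^n$ we set
$$
[g]:=\int_H\|g^h\|_{L^\infty(\Sigma)}\dd h.
$$
\end{definition}

The integrand is measurable, being the limit of $\|g^h\|_{L^q(\Sigma)}$ as $q\to\infty$, and for continuous $g$ it equals $\max_\Sigma|g^h|$. Clearly $[\,\cdot\,]$ satisfies the triangle inequality. For $1\leq q<\infty$ and any Borel function $w$ on $Q$, H\"older's inequality and Fubini's theorem give
\begin{equation}\label{fubini}
\int_H\|w^h\|_{L^q(\Sigma)}\dd h
\leq\Bigl(\int_\Sigma\int_H|w(z+h)|^q\dd h\dd\mathcal H^d(z)\Bigr)^{1/q}
\leq C\|w\|_{L^q(Q)}.
\end{equation}
In particular, $[g]$ does not change if $g$ is modified on a null set.

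\section{Proof of Theorem \ref{main}}

\begin{lemma}\label{disjoint}
Let $u,v\colon Q\to\R^n$ be continuous and let $u(Q)\cap v(Q)=\emptyset$. Then
$$
[u-\id]+[v-\id]\geq\tfrac12.
$$
\end{lemma}

\begin{proof}
Suppose not. Since $H$ has measure one, there is $h\in H$ such that $\varphi:=(u-\id)^h$ and $\psi:=(v-\id)^h$ satisfy
\begin{equation}\label{small}
\max_\Sigma|\varphi|+\max_\Sigma|\psi|<\tfrac12.
\end{equation}
Write $z=(x,y)\in\R^{d+1}\times\R^{n-d-1}$, where $y$ is absent if $n=2$, and let $e:=(1,0,\dots,0)\in\R^n$. On the solid torus
$$
T:=\bigl\{(x,y):\tfrac12\leq|x|\leq2,\ |y|\leq|x|\bigr\}
$$
we define continuous mappings $\alpha,\beta\colon T\to[-4,4]^n$ by
\begin{equation}\label{alphabeta}
\alpha(z):=\frac2{|x|}\,(x,0),\qquad
\beta(z):=\frac2{|x|}\,(1,\underbrace{0,\dots,0}_{d},-y).
\end{equation}
They are chosen so that $\alpha(z)-\beta(z)=\frac2{|x|}(z-e)$. Hence, setting
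$$
G(z):=\frac{|x|}2\bigl(\varphi(\alpha(z))-\psi(\beta(z))\bigr),
$$
we have
\begin{equation}\label{difference}
u(\alpha(z)+h)-v(\beta(z)+h)=\frac2{|x|}\bigl(z-e+G(z)\bigr)\qquad\text{for all }z\in T.
\end{equation}

Let $z\in\partial T$, so that $|x|\in\{\frac12,2\}$ or $|y|=|x|$. The point $\alpha(z)$ has $n-d-1$ zero coordinates and one more equal to $\pm2$. The point $\beta(z)$ has $d$ zero coordinates and one more equal to $4$, $1$ or $\pm2$. As $d+1\geq n-d$, both points lie in $\Sigma$. Thus \eqref{small} gives $|G|\leq\frac12$ on $\partial T$.

Applying the Tietze theorem to each coordinate of $G|_{\partial T}$, we extend $G$ from $T$ to a continuous mapping on $\R^n$ with $|G|\leq\frac12$ outside $T$. Then $e-G$ is bounded and continuous, so it has a fixed point $z=e-G(z)$. If $z$ were outside $T$, we would have $|z-e|\leq\frac12$. But this implies $|y|\leq\frac12\leq|x|\leq\frac32$, that is, $z\in T$. Therefore $z\in T$, and by \eqref{difference} the images of $u$ and $v$ meet, a contradiction.
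\end{proof}

\begin{lemma}\label{weak}
If $g_k\wto0$ in $W^{1,p}(Q,\R^n)$, then $[g_k]\to0$.
\end{lemma}

\begin{proof}
Let $g\in W^{1,p}(Q,\R^n)$, $M\geq0$ and $\delta=1/m$ with $m\in\N$. Divide $\Sigma$ into finitely many $d$-dimensional cubes of side $\delta$. By Fubini's theorem for Sobolev functions, for a.e.\ $h\in H$ the mapping $g^h$ belongs to $W^{1,p}$ on each of these cubes, and its derivative there is bounded by $|Dg^h|\leq M+(|Dg^h|-M)^+$. Using Lemma~\ref{morrey} on each cube we get
$$
\|g^h\|_{L^\infty(\Sigma)}\leq\delta^{-d}\|g^h\|_{L^1(\Sigma)}+CM\delta
+C\delta^{1-d/p}\bigl\|(|Dg^h|-M)^+\bigr\|_{L^p(\Sigma)}.
$$
We integrate over $h\in H$ and use \eqref{fubini} to obtain
$$
[g]\leq C\delta^{-d}\|g\|_{L^1(Q)}+CM\delta+C\delta^{1-d/p}\bigl\|(|Dg|-M)^+\bigr\|_{L^p(Q)}.
$$
The sequence $g_k$ is bounded in $W^{1,p}(Q,\R^n)$, and it tends to zero in $L^1(Q,\R^n)$ by Rellich's theorem. Consequently
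$$
\limsup_{k\to\infty}\,[g_k]\leq CM\delta+C\delta^{1-d/p}\sup_k\bigl\|(|Dg_k|-M)^+\bigr\|_{L^p(Q)}.
$$
If $p>d$, take $M=0$ and let $\delta\to0$. If $p=d=1$, let $\delta\to0$ and then $M\to\infty$; the supremum tends to zero because a weakly convergent sequence in $L^1(Q)$ is uniformly integrable (the Dunford--Pettis theorem).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix representatives of $f$ and $Df$, and let $N$ be the set of points at which \eqref{good} fails. It is a null set by Lemma~\ref{diff}. Suppose that $a,b\in\{J_f\neq0\}\setminus N$ are distinct and that $f(a)=f(b)$. Subtracting this common value from $f$ and from every $f_k$, we may assume that $f(a)=f(b)=0$.

\step{1}{Blow-up at the two points.}
Put $A:=Df(a)^{-1}$ and $B:=Df(b)^{-1}$. For all small $r>0$ the sets $a+rA(Q)$ and $b+rB(Q)$ are disjoint and contained in $\Omega$. For such $r$ and for $z\in Q$ define
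$$
u_r(z):=\frac{f(a+rAz)}r,\qquad v_r(z):=\frac{f(b+rBz)}r.
$$
With $x=a+rAz$ we have
$$
(u_r-\id)(z)=\frac{f(x)-f(a)-Df(a)(x-a)}r,\qquad
D(u_r-\id)(z)=\bigl(Df(x)-Df(a)\bigr)A,
$$
and likewise for $v_r$. So \eqref{good} and this change of variables show that
\begin{equation}\label{blowup}
u_r\to\id\quad\text{and}\quad v_r\to\id\qquad\text{in }W^{1,p}(Q,\R^n)\text{ as }r\to0.
\end{equation}

\step{2}{Passing to the limit twice.}
Define $u_{k,r}$ and $v_{k,r}$ by the same formulas with $f_k$ in place of $f$. These mappings are continuous, and their images are disjoint since $f_k$ is injective. Lemma~\ref{disjoint} and the triangle inequality give
$$
\tfrac12\leq[u_{k,r}-u_r]+[v_{k,r}-v_r]+[u_r-\id]+[v_r-\id].
$$
For fixed $r$ we have $u_{k,r}\wto u_r$ and $v_{k,r}\wto v_r$ in $W^{1,p}(Q,\R^n)$ as $k\to\infty$. By Lemma~\ref{weak} the first two terms tend to zero, and therefore
$$
\tfrac12\leq[u_r-\id]+[v_r-\id]\qquad\text{for all small }r>0.
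$$
By \eqref{blowup} and Lemma~\ref{weak} again, the right-hand side tends to zero as $r\to0$. This contradiction proves that $f$ is injective on $\{J_f\neq0\}\setminus N$.
\end{proof}

\end{document}
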